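\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\wo}{w_\circ}
\newcommand{\wh}{\widehat}
\newcommand{\oK}{\overline K}

\begin{document}
\title{Parabolic homomorphisms of Hecke monoids are detected in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein, Greenstein and Li proved that light homomorphisms of Hecke monoids are parabolic. We show that an arbitrary homomorphism is parabolic if and only if its rank two restrictions are. This describes all parabolic homomorphisms by one inequality for each pair of generators. We then prove their conjecture that light homomorphisms preserve multiparabolic elements. We also prove, for fully supported homomorphisms, their conjectural classification of the injective parabolic ones.
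\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper determines which homomorphisms of Hecke monoids are parabolic, and then addresses two conjectures of Berenstein, Greenstein and Li.

Let $M=(m_{ij})_{i,j\in I}$ be a Coxeter matrix, with $I$ finite. The Hecke monoid $(W(M),\star)$ is the Coxeter group $W(M)$ equipped with the Demazure product. Let $\mathscr F(M)$ be the set of all $K\subset I$ for which $W_K=\langle s_k:k\in K\rangle$ is finite, and let $\wo^K$ be the longest element of $W_K$. The elements
$$w_{J;K}=\wo^J\wo^K,\qquad J\subset K\in\mathscr F(M),$$
are called {\em $K$-parabolic}, or just {\em parabolic}.

A homomorphism $\phi:(W(M'),\star)\to(W(M),\star)$ sends each generator $s'_i$, $i\in I'$, to $\wo^{K_i}$ for some $K_i\in\mathscr F(M)$. Put $[\phi](J)=\bigcup_{i\in J}K_i$. We call $\phi$
\begin{itemize}
\item[-] {\em weakly parabolic} if it sends parabolic elements to parabolic elements;
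\item[-] {\em parabolic} if, for every $K\in\mathscr F(M')$, it sends $K$-parabolic elements to $[\phi](K)$-parabolic elements;
\item[-] {\em light} if $|K_i|\le1$ for all $i$, and {\em fully supported} if $[\phi](I')=I$.
\end{itemize}
The distinction between weak and full parabolicity comes from \cite{BGL2}. In the earlier paper \cite{BGL1} the word ``parabolic'' refers to $K=I'$ only (see Remark~\ref{rem:top}).

The first main theorem of both \cite{BGL1} and \cite{BGL2} is that light homomorphisms are parabolic. It rests on the fact that the $K$-parabolic elements form a commutative monoid. That fact was proved geometrically for Weyl groups by Berenstein and Kazhdan \cite{BK}, and type by type in general by He \cite{He}. Further families of parabolic homomorphisms appear in \cite{BGL2}, where the following is left open.

\begin{problem}[{\cite[Problem 1]{BGL2}}]
Determine all parabolic homomorphisms of Hecke monoids.
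\end{problem}

For $K_1,K_2\in\mathscr F(M)$ let $\pi_m(K_1,K_2)=\wo^{K_1}\star\wo^{K_2}\star\wo^{K_1}\star\cdots$, with $m$ factors. If $K_1\cup K_2\in\mathscr F(M)$, let $\nu(K_1,K_2)$ be the least $m\ge2$ such that $\pi_{m-1}(K_1,K_2)$ and $\pi_{m-1}(K_2,K_1)$ are both $(K_1\cup K_2)$-parabolic. Otherwise put $\nu(K_1,K_2)=\infty$.

\begin{theorem}[see \S\ref{subs:key}]\label{thm:A}
Let $M'$ and $M$ be arbitrary Coxeter matrices.
\begin{itemize}
\item[(a)] A homomorphism $(W(M'),\star)\to(W(M),\star)$ is parabolic if and only if its restriction to every finite parabolic submonoid of rank two is parabolic.
\item[(b)] Given $K_i\in\mathscr F(M)$, $i\in I'$, the assignments $s'_i\mapsto\wo^{K_i}$ define a parabolic homomorphism if and only if $m'_{ij}\ge\nu(K_i,K_j)$ for all $i\ne j$.
\end{itemize}
\end{theorem}

By \cite[Theorem 1.3]{BGL1}, the same assignments define a homomorphism exactly when $m'_{ij}\ge\mu(K_i,K_j)$ for all $i\ne j$. Here $\mu(K_i,K_j)$ is the least $m$ for which both products $\pi_m$ equal $\wo^{K_i\cup K_j}$. We shall see that $\nu\in\{\mu,\mu+1\}$, so parabolicity can fail only at a pair with $m'_{ij}=\mu(K_i,K_j)$.

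\begin{example}
In type $A_n$, $n\ge3$, take $K_1=\{1\}$ and $K_2=[2,n]$. Then $\pi_3(K_2,K_1)=\wo^I$ and $\pi_3(K_1,K_2)=s_2s_3\cdots s_{n-1}\wo^I$. So $\mu=4$, while $\nu=4$ for $n=3$ and $\nu=5$ for $n>3$. This explains the opposite behaviour of the two infinite families in \cite[Examples 1.2 and 1.4]{BGL1}.
\end{example}

For simply laced domains the answer can be read off the Coxeter graph. Call a connected component $X$ of $K_1\cup K_2$ a {\em shift} if it is of type $A_n$, $n\ge2$, and $X\setminus K_1$, $X\setminus K_2$ are its two end vertices, one each.

\begin{theorem}[see \S\ref{subs:sl}]\label{thm:B}
Suppose that $m'_{ij}\in\{2,3,\infty\}$ for all $i\neq j$, and let $K_i\in\mathscr F(M)$, $i\in I'$.
\begin{itemize}
\item[(a)] The assignments $s'_i\mapsto\wo^{K_i}$ define a weakly parabolic homomorphism if and only if, whenever $m'_{ij}\in\{2,3\}$, each component of $K_i\cup K_j$ lies in $K_i$, or lies in $K_j$, or is a shift. The last option is allowed only for $m'_{ij}=3$.
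\item[(b)] This homomorphism is parabolic if and only if, in addition, whenever $m'_{ij}=2$, each component of $K_i\cup K_j$ meeting both $K_i$ and $K_j$ lies in both.
\end{itemize}
\end{theorem}

A {\em $K$-multiparabolic} element is a product $\wo^{J_1}\cdots\wo^{J_r}\wo^K$ with $J_1,\dots,J_r\subset K$ pairwise disjoint. It was conjectured in \cite[\S1 and \S4.8]{BGL1} that parabolic projections, and light homomorphisms in general, preserve these elements. We prove this for a larger class. Call $\phi$ {\em thin} if every $\phi(s'_i)$ is a product of commuting generators.

\begin{theorem}[see Section~\ref{sec:multi}]\label{thm:C}
Every thin homomorphism $\phi$ is parabolic. Moreover, for all $K\in\mathscr F(M')$, it sends $K$-multiparabolic elements to $[\phi](K)$-multiparabolic elements.
\end{theorem}

The formula in \cite[\S4.8]{BGL1} is printed with the same number $r$ of factors on both sides. This feature cannot be kept (Example~\ref{ex:r}).

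Our last theorem establishes \cite[Conjecture 1.3]{BGL2} for fully supported homomorphisms, the setting in which it was tested there by computer. Weak parabolicity suffices, and the ``decorations'' allowed in that conjecture do not occur.

\begin{theorem}[see Section~\ref{sec:inj}]\label{thm:D}
Let $M'$ be of type $A$, $B$, $D$, $E$ or $F_4$ and of rank at least two, and let $M$ be irreducible of finite type. Up to isomorphisms of Coxeter graphs, every fully supported, injective, weakly parabolic homomorphism $(W(M'),\star)\to(W(M),\star)$ is one of the following:
\begin{itemize}
\item[(a)] the identity, or an unfolding $B_n\to A_{2n-1}$, $B_n\to A_{2n}$, $B_n\to D_{n+1}$, $F_4\to E_6$;
\item[(b)] the map $s'_1\mapsto\wo^{[1,n-1]}$, $s'_2\mapsto\wo^{[2,n]}$, from $A_2$ to $A_n$, from $B_2$ to $B_n$, or from $B_2$ to $D_n$ with $n$ even;
\item[(c)] the map $B_2\to B_n$ of {\rm(b)} followed by an unfolding.
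\end{itemize}
\end{theorem}

All of these are known to be injective and parabolic \cite{BGL2}.

The proofs start from the observation that the $I$-parabolic elements of a finite Hecke monoid are exactly its {\em normal} elements, those with $W\star w=w\star W$. This also gives a short uniform proof of the Berenstein--Kazhdan--He theorem. No computer calculations are used. We do not give a closed formula for $\nu$ in general, and we do not classify the non-injective weakly parabolic homomorphisms from domains that are not simply laced. For such domains, weak parabolicity is not a rank two condition (Example~\ref{ex:weak}).

Section~\ref{sec:prelim} collects standard facts. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:parab}, Theorem~\ref{thm:C} in Section~\ref{sec:multi}, and Theorem~\ref{thm:D} in Section~\ref{sec:inj}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
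We refer to \cite{BB,Bou} for Coxeter groups and abbreviate $W=W(M)$. Subsets of $I$ are regarded as full subgraphs of the Coxeter graph $\Gamma(M)$. Two subsets $J,K$ are {\em orthogonal} if $m_{jk}=2$ for all $j\in J$, $k\in K$. A subset is {\em self-orthogonal} if it spans no edge. Vertices are numbered as in \cite{Bou}. Thus the leaves of $D_n$ are $1,n-1,n$, and $E_n$ is the path $1,3,4,\dots,n$ with $2$ joined to $4$.

We write $\le$ for the Bruhat order, $D_L(w)$ and $D_R(w)$ for the descent sets, and $\supp w$ for the set of indices in a reduced word for $w$. The notation $u\times v$ stands for $uv$ and asserts that $\ell(uv)=\ell(u)+\ell(v)$. We use the following facts and their right-handed versions.
\begin{itemize}
\item[-] If $J\subset D_L(w)$, then $w=\wo^J\times v$ for some $v$.
\item[-] If $J\cap D_L(w)=\emptyset$, then $uw=u\times w$ for all $u\in W_J$.
\item[-] (Lifting property.) If $z\le w$ and $i\notin D_L(z)$, then $z\le s_iw$.
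\end{itemize}

Let $R$ be the root system, with simple roots normalized by $(\alpha_i,\alpha_j)=-2\cos(\pi/m_{ij})$. Let $R_J$ consist of the roots supported in $J$. The sets $N(w)=R^+\cap w(-R^+)$ satisfy $N(u\times v)=N(u)\sqcup uN(v)$ and $N(w)\subset R_{\supp w}$. If $k$ is outside the support of $\beta\in R^+$ but adjacent to it, then
\begin{equation}\label{eq:grow}
s_k\beta=\beta+t\alpha_k,\qquad t>0.
\end{equation}
Hence every nonempty connected subset of $I$ is the support of a root.

For finite $W$ we put $\wo=\wo^I$, $w_J=w_{J;I}$ and $w^*=\wo w\wo$. The corresponding involution of $I$ is written $i\mapsto i^*$.

\subsection{Hecke monoids and their homomorphisms}\label{subs:hom}
The product $s_i\star w$ is the longer of $w$ and $s_iw$, and similarly on the right. So a $\star$-product of generators has a reduced word which is a subword of that product. By \cite[Lemma 1]{He},
\begin{equation}\label{eq:star}
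u\star v=u'\times v=u\times v'\qquad\text{for some }u'\le u,\ v'\le v.
\end{equation}
In particular $D_L(u)\subset D_L(u\star v)$. Inversion is an anti-automorphism of $(W,\star)$. The parabolic projection $p_J$ is the homomorphism which fixes $s_j$ for $j\in J$ and sends the other generators to $1$.

For any homomorphism $\phi$ and any $J\in\mathscr F(M')$ we have $[\phi](J)\in\mathscr F(M)$ and $\phi(\wo^J)=\wo^{[\phi](J)}$. Moreover $\supp\phi(w)=[\phi](\supp w)$; see \cite[\S3.1]{BGL1}. Applying $\phi$ to a reduced word gives $\phi(w^{-1})=\phi(w)^{-1}$ and
\begin{equation}\label{eq:desc}
[\phi](D_L(w))\subset D_L(\phi(w)),\qquad [\phi](D_R(w))\subset D_R(\phi(w)).
\end{equation}

The {\em unfoldings} in Theorem~\ref{thm:D}(a) are the homomorphisms whose sets $K_i$ are the orbits of a diagram involution of the codomain. There are also unfoldings $H_3\to D_6$ and $H_4\to E_8$, with $|K_i|=2$ for all $i$. For each unfolding $\theta$, the $K_i$ partition $I$ and $\theta(w_J)=w_{[\theta](J)}$ \cite[\S3.5]{BGL1}.

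\subsection{Parabolic elements}
\begin{lemma}\label{lem:basic}
Let $W$ be finite and $J\subset K\subset I$.
\begin{itemize}
\item[(a)] $N(w_J)=R^+\setminus R_J$, $w_J^{-1}=w_{J^*}$, $D_L(w_J)=I\setminus J$, $D_R(w_J)=I\setminus J^*$, and $w_J=w_{J;K}\times w_K$.
\item[(b)] For $k\in J$ the root $w_J^{-1}\alpha_k$ is a simple root $\alpha_{k'}$, and $s_k\times w_J=w_J\times s_{k'}$.
\item[(c)] $u\star w_J=p_J(u)\times w_J$ for all $u\in W$.
\item[(d)] If $I$ is connected and $J\ne I$, then $\supp w_J=I$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) hold because $\wo^J$ permutes $R^+\setminus R_J$, and $-\wo^J$ permutes the simple roots of $R_J$. For $v\in W_J$, the element $v\times w_J$ lies in $W_J\wo$, so every $i\notin J$ is a left descent of it. Now (c) follows by induction on $\ell(u)$. In (d), the set $N(w_J)$ contains a root with support $I$.
\end{proof}

An element $w\in W_K$ is $K$-parabolic if and only if $p_X(w)$ is $X$-parabolic for each component $X$ of $K$. The same holds for multiparabolic elements. By (d), every parabolic element $w$ is $(\supp w)$-parabolic. Therefore, if $\phi$ is weakly parabolic,
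\begin{equation}\label{eq:conn}
\phi(w_{J;K})\text{ is $[\phi](K)$-parabolic whenever $K$ is connected.}
\end{equation}

\section{Parabolic homomorphisms of Hecke monoids}\label{sec:parab}

\subsection{Parabolic elements are the normal elements}
\begin{proposition}\label{prop:normal}
For $W$ finite and $w\in W$ the following are equivalent:
\begin{itemize}
\item[(i)] $w=w_J$ for some $J\subset I$;
\item[(ii)] $W\star w=w\star W$;
\item[(iii)] $s_k\star w\in w\star W$ for all $k\in I$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basic}(a),(b), $s_k\star w_J$ equals $w_J$ or $w_J\star s_{k'}$. Hence $W\star w_J\subset w_J\star W$. Inverting the same inclusion for $J^*$ gives the opposite one. So (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii) and put $J=I\setminus D_L(w)$. For $k\in J$, \eqref{eq:star} gives $s_k\times w=w\times v$ for some $v$. Comparing lengths, $v$ is a generator $s_{k'}$. Thus $\wo^J\times w=w\times\wo^{J'}$, where $J'=\{k':k\in J\}$. The left side has every element of $J$ as a left descent, and the right side has every element of $D_L(w)$. So this element is $\wo$, and $w=w_J$.
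\end{proof}

In the language of roots, the last step is the familiar description of the torus fixed points of the Peterson variety. Its monoid form (ii) is what behaves well under products and homomorphisms.

\begin{corollary}\label{cor:BKH}
Let $W$ be finite.
\begin{itemize}
\item[(a)] {\rm(\cite{BK,He})} The $w_J$, $J\subset I$, form a commutative submonoid of $(W,\star)$.
\item[(b)] A surjective homomorphism from a finite Hecke monoid $(W(M'),\star)$ onto $(W,\star)$ sends $I'$-parabolic elements to $I$-parabolic elements.
\end{itemize}
\end{corollary}
\begin{proof}
Property (ii) passes to products and to images under surjections. Commutativity follows as in \cite{BK}, since the anti-automorphism $w\mapsto(w^{-1})^*$ fixes every $w_J$.
\end{proof}

\subsection{Reduction to rank two}\label{subs:key}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
In (a) only sufficiency needs proof. Assume that the rank two restrictions of $\phi$ are parabolic. After restricting to $K\in\mathscr F(M')$, we may assume that $W(M')$ is finite and $\phi$ is fully supported. We must show that $\phi(w_J)$ is $I$-parabolic for all $J\subset I'$.

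The factorization used in the next lemma is a special case of one due to Deodhar \cite{Deo}; see also \cite{BH}.

\begin{lemma}\label{lem:ribbon}
If $w\in W(M')$ and $w^{-1}\alpha_i=\alpha_{i'}$ with $i,i'\in I'$, then
$$W_{K_i}\star\phi(w)\subset\phi(w)\star W_{K_{i'}}.$$
\end{lemma}
\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being clear. Pick $j\in D_L(w)$; then $j\ne i$. Both $i$ and $j$ are left descents of $s'_i\times w=w\times s'_{i'}$, so this element equals $\wo^{\{i,j\}}\times v$ for some $v$. Hence $w=g\times v$ with $g=w_{\{i\};\{i,j\}}\neq1$.

Write $\{i,j\}=\{h,h'\}$, where $g^{-1}\alpha_i=\alpha_h$. Then $h'\in D_R(g)$ and $v^{-1}\alpha_h=\alpha_{i'}$. By the induction hypothesis for $v$, it suffices to show that $s_k\star\phi(g)\in\phi(g)\star W_{K_h}$ for all $k\in K_i$.

By assumption $\phi(g)$ is $(K_i\cup K_j)$-parabolic. So $s_k\star\phi(g)$ equals either $\phi(g)$ or $\phi(g)\times s_{k'}$ with $k'\in K_h\cup K_{h'}$. In the second case $k'\notin D_R(\phi(g))$, whereas $K_{h'}\subset D_R(\phi(g))$ by \eqref{eq:desc}. Thus $k'\in K_h$.
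\end{proof}

Let $k\in I$ and choose $i$ with $k\in K_i$. If $i\notin J$, then $s_k\star\phi(w_J)=\phi(w_J)$ by \eqref{eq:desc}. If $i\in J$, then $s_k\star\phi(w_J)\in\phi(w_J)\star W$ by Lemmata~\ref{lem:basic}(b) and~\ref{lem:ribbon}. Proposition~\ref{prop:normal} now gives (a).

For (b), let $K=K_1\cup K_2\in\mathscr F(M)$, and suppose that $\pi_{m-1}(K_1,K_2)=w_{L;K}$ with $m\ge2$. Comparing left descents gives $L\cap K_1=\emptyset$, so $L\subset K_2$. By Lemma~\ref{lem:basic}(c),
$$\pi_m(K_2,K_1)=\wo^{K_2}\star w_{L;K}=\wo^K.$$
It follows that for every $m\ge\nu(K_1,K_2)$, both products $\pi_m$ equal $\wo^K$ and both products $\pi_{m-1}$ are $K$-parabolic. In particular $\mu\le\nu$, and $\nu\le\mu+1$ is obvious.

So the inequalities in (b) imply the braid relations. The $\{i,j\}$-parabolic elements are $1$, $\wo^{\{i,j\}}$ and the two alternating words of length $m'_{ij}-1$. Hence the restriction of a homomorphism to a finite $W_{\{i,j\}}$ is parabolic exactly when $m'_{ij}\ge\nu(K_i,K_j)$. Now (b) follows from (a).
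\end{proof}

\begin{remark}\label{rem:top}
Testing $K=I'$ alone, as in \cite[Problem 1]{BGL1}, does not constrain the restrictions. Any fully supported homomorphism from $(W(A_n),\star)$ extends to $(W(A_{n+1}),\star)$ by $s'_{n+1}\mapsto\wo$. By Lemma~\ref{lem:basic}(d), the extension sends every $w_J\ne1$ to $\wo$.
\end{remark}

\subsection{Products of two idempotents}
Write $e_t=\wo^{K_t}$ and $\oK_t=I\setminus K_t$.

\begin{proposition}\label{prop:two}
Let $I=K_1\cup K_2$ be connected and of finite type, with $K_1,K_2\ne I$. Then $e_1\star e_2$ is $I$-parabolic if and only if $I$ is a shift. In that case $e_1\star e_2=w_{\oK_1}$.
\end{proposition}
\begin{proof}
Let $\mathcal B=R^+\setminus(R_{K_1}\cup R_{K_2})$. We have $e_1\star e_2=e_1\times w_{K_1\cap K_2;K_2}$, since the last factor has no left descent in $K_1$ (cf.\ \cite{BGL2}). As $e_1$ permutes $R^+\setminus R_{K_1}$, it follows that
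\begin{equation}\label{eq:B}
R^+\setminus N(e_1\star e_2)=e_1\mathcal B.
\end{equation}
For a shift $|\mathcal B|=1$, so $e_1\star e_2=s_k\wo$ for some $k$. Comparing left descents gives $k\in\oK_1$.

Conversely, let $e_1\star e_2=w_L$. Then $L\subset\oK_1$, and $e_1\mathcal B=R^+_L$ by \eqref{eq:B}. Since $e_1$ does not change the coordinates indexed by $\oK_1$, a root of $\mathcal B$ is determined by those coordinates. The same is true of $\oK_2$, because $e_2\star e_1=w_{L^*}$. As $\oK_1\cap\oK_2=\emptyset$, two roots of $\mathcal B$ never differ in exactly one coordinate.

Take a shortest path from $\oK_1$ to $\oK_2$. It is the support of a root of $\mathcal B$, so by \eqref{eq:grow} it is all of $I$. Thus $I$ is a path $1,\dots,n$ whose ends are $\oK_1$ and $\oK_2$, and $|\mathcal B|=|R_L^+|\le1$. The roots $s_1\cdots s_{n-1}\alpha_n$ and $s_n\cdots s_2\alpha_1$ both lie in $\mathcal B$. Their coefficients at $\alpha_n$ are $1$ and $\prod_{i<n}2\cos(\pi/m_{i,i+1})$. Hence all labels equal $3$.
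\end{proof}

Given a homomorphism $\phi$, call the components of $K_i$ the {\em cells} of $i$. A cell is {\em maximal} if no cell of any index properly contains it. Two cells {\em cross} if they are neither nested nor orthogonal. If $[\phi](I')$ is connected, then any two maximal cells are joined by a {\em chain}, that is, a sequence of distinct maximal cells each crossing the next.

\begin{corollary}\label{cor:cells}
{\rm(a) (\cite{BGL2})} If $m'_{ij}=2$, then each component of $K_i\cup K_j$ lies in $K_i$ or in $K_j$. So no cell of $i$ crosses a cell of $j$.

{\rm(b)} If $m'_{ij}=3$ and $\phi$ is weakly parabolic, then each component of $K_i\cup K_j$ lies in $K_i$, lies in $K_j$, or is a shift. So a cell of $i$ crosses at most one cell of $j$, and that cell has the same size.
\end{corollary}
\begin{proof}
The element $e_i\star e_j$ is $\wo^{K_i\cup K_j}$ in case (a), and is $(K_i\cup K_j)$-parabolic in case (b) by \eqref{eq:conn}. Apply Proposition~\ref{prop:two} to each component.
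\end{proof}

\subsection{Simply laced domains}\label{subs:sl}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:two}, the condition imposed for $m'_{ij}=3$ is equivalent to $\nu(K_i,K_j)\le3$. By Lemma~\ref{lem:basic}(d), $\nu(K_i,K_j)=2$ if and only if $K_i$ and $K_j$ are both unions of components of $K_i\cup K_j$. So Theorem~\ref{thm:A}(b) shows that the conditions of (a) and (b) together characterize parabolic homomorphisms. The condition in (a) is necessary for weak parabolicity by Corollary~\ref{cor:cells}.

Conversely, assume the condition in (a). Then the braid relations hold, and we obtain a homomorphism $\phi$. Let $w$ be parabolic. Restricting to $\supp w$ and projecting to a component of its image, we may assume that $I'=\supp w$ and that $I=[\phi](I')$ is connected. We must show that $\phi(w)$ is $I$-parabolic.

Crossing cells have equal size, so by using chains all maximal cells have one size $r$. Let $K_i^0$ be the union of the cells of $i$ of size $r$. The family $(K_i^0)$ satisfies the conditions of both (a) and (b). It therefore defines a parabolic homomorphism $\phi_0$, which is fully supported.

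Let $P$ be a cell with $|P|<r$. It crosses no cell of size $r$, so $\wo^P$ commutes with every $\phi_0(s'_i)$. It also lies in some $K_i^0$, and $i\in\supp w$, so $\phi_0(w)\star\wo^P=\phi_0(w)$. Moving all such factors of $\phi(w)$ to the right gives $\phi(w)=\phi_0(w)$.
\end{proof}

\begin{example}\label{ex:weak}
The sets $K_1=\{2,5\}$, $K_2=\{1,4\}$, $K_3=\{2,3\}$ define a homomorphism from $B_3$ to $A_5$. Its rank two restrictions are weakly parabolic: the one on $\{2,3\}$ is an unfolding, and Theorem~\ref{thm:B} covers the other two. However, it sends $w_{\{2,3\}}=s'_1s'_2s'_3s'_2s'_1$ to $s_2\wo^{[2,4]}\wo$, which is not parabolic.
\end{example}

\section{Thin homomorphisms and multiparabolic elements}\label{sec:multi}

In this section we prove Theorem~\ref{thm:C}. Throughout, $\phi$ is thin, that is, every $K_i$ is self-orthogonal.

\subsection{Thin homomorphisms are parabolic}
Let $i\ne j$ with $m=m'_{ij}<\infty$, and let $X$ be a component of $K_i\cup K_j$. If $|X|=1$, then both elements of $W_X$ are $X$-parabolic.

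Otherwise $X_1=X\cap K_i$ and $X_2=X\cap K_j$ form the bipartition of the tree $X$. Let $h(X)$ be its Coxeter number. Then $\wo^X=\wo^{X_1}\times\wo^{X_2}\times\cdots$ with $h(X)$ factors, and likewise with $X_1$ and $X_2$ exchanged \cite[\S5.8]{BS}. Hence
\begin{equation}\label{eq:h}
h(X)\le m'_{ij}.
\end{equation}
Moreover $\pi_{m-1}(X_1,X_2)$ is $\wo^X$ or $w_{X_2;X}$, and similarly in the other order. By Theorem~\ref{thm:A}, $\phi$ is parabolic.

\subsection{Images of multiparabolic elements}
Call $x$ {\em split} if $x=\wo^{J_1}\cdots\wo^{J_r}$ with the $J_t$ pairwise disjoint. We may take the $J_t$ nonempty and connected.

Restricting to $K$ and projecting to a component of $[\phi](K)$, we may assume that $K=I'$ and that $I=[\phi](I')$ is connected. We may also assume $|I|\ge2$, since otherwise every element of $W$ is multiparabolic.

Put $S_k=\{i\in I':k\in K_i\}$. If $k,l\in I$ are adjacent, then $S_k\cap S_l=\emptyset$, and every vertex of $S_k$ is adjacent to every vertex of $S_l$ by Corollary~\ref{cor:cells}(a). So all the $S_k$ lie in one component of $I'$. The other components are sent to $1$, and we may assume that $I'$ is connected. Let $F=\{k\in I:|S_k|\ge2\}$.

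\begin{lemma}\label{lem:split}
If $z\in W$ has a reduced word in which each $s_l$, $l\notin F$, occurs at most once, then $z$ is split.
\end{lemma}
\begin{proof}
Let $k\in F$. Since $I'$ is a tree, the vertices of $S_k$ have a unique common neighbour $j$, and $S_l=\{j\}$ for every neighbour $l$ of $k$. At most one edge of $\Gamma(M')$ has label greater than $3$, so $m'_{ij}=3$ for some $i\in S_k$. For any such $i$, the component of $k$ in $K_i\cup K_j$ contains all neighbours of $k$, and is of type $A_2$ by \eqref{eq:h}. Thus $k$ has a single neighbour $l$, with $m_{kl}=3$ and $l\notin F$.

Suppose that another vertex $k'\in F$ is adjacent to $l$. By the above, no $i\in S_k\cap S_{k'}$ has $m'_{ij}=3$. If $j$ has two neighbours, this contradicts $S_k=S_{k'}$. If $j$ has three, then all its edges have label $3$ and $S_k\cap S_{k'}\ne\emptyset$, again a contradiction. So the pairs $\{k,l\}$, $k\in F$, are disjoint.

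Now $s_k$ commutes with every generator except $s_l$. If it occurs more than once in the given word, then it occurs exactly twice, once on each side of $s_l$. These three letters can be brought together to form $\wo^{\{k,l\}}$. Doing so for each such $k$ shows that $z$ is split.
\end{proof}

For $x\in W(M')$ put $f(x)=\phi(x\wo^{I'})\wo$. We must show that $f$ sends split elements to split elements. Since $\phi$ is parabolic, $\phi(w_J)=w_{\wh J}$ for some $\wh J\subset I$; that is, $f(\wo^J)=\wo^{\wh J}$.

\begin{lemma}\label{lem:f}
{\rm(a)} $f(W_J)\subset W_{\wh J}$, and $\wh J$ is disjoint from $[\phi](I'\setminus J)$ and from $[\phi](I'\setminus J^*)^*$.

{\rm(b)} $f(u\times x)=d\times f(x)$ for some $d\le\phi(u)$, and $f(x\times u)=f(x)\times d$ for some $d\le\phi(u^*)^*$.
\end{lemma}
\begin{proof}
For $x\in W_J$ we have $x\wo^{I'}=(x\wo^J)\times w_J$. So the inclusion in (a) follows from Lemma~\ref{lem:basic}(c). The rest of (a) is \eqref{eq:desc} applied to $w_J$.

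For (b), apply $\phi$ and \eqref{eq:star} to $x\wo^{I'}=u^{-1}\times(ux\wo^{I'})$ in the first case, and to $x\wo^{I'}=(xu\wo^{I'})\times(u^*)^{-1}$ in the second.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:C}]
Let $x=\wo^{J_1}\cdots\wo^{J_r}$ be split, with the $J_t$ nonempty and connected. We use induction on $r$; the case $r\le1$ is already settled.

Let $r\ge2$. Remove from $\Gamma(M')$ the edge that leaves $J_1$ in the direction of $J_2$. This divides $I'$ into connected sets $U$ and $V$, and each $J_t$ lies in one of them. A connected graph of finite type has at most one vertex of degree three or edge with label greater than $3$. So we may assume that $U$ is of type $A$ and that the endpoint $a\in U$ of the removed edge is an end of $U$.

Factors of $x$ on different sides commute, except for the two containing the endpoints of the removed edge. Hence $x=x_1x_2$ or $x=x_2x_1$, where $x_1\in W_U$ and $x_2\in W_V$ are split with fewer than $r$ factors. The map $x\mapsto(x^{-1})^*$ commutes with $f$, preserves split elements and reverses products. So we may assume that $x=x_1\times x_2$.

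By induction, $y_1=f(x_1)\in W_{\wh U}$ and $y_2=f(x_2)\in W_{\wh V}$ are split. Lemma~\ref{lem:f} shows that $\wh U\cap\wh V=\emptyset$ and
$$f(x)=u\times y_2=y_1\times v,\qquad u\in W_{I\setminus\wh V},\quad v\in W_{I\setminus\wh U}.$$
Put $Z=I\setminus(\wh U\cup\wh V)$. Applying $p_{I\setminus\wh V}$ gives $u=y_1\times z$ with $z\in W_Z$. Thus $f(x)=y_1zy_2$, the three factors have disjoint supports, and $z=p_Z(f(x))$. It remains to show that $z$ is split.

The minimal coset representatives for $W_U/W_{U\setminus\{a\}}$ are products of distinct generators. So $x_1=c\times x_1'$, where $c$ is such a product and $x_1'\in W_{U\setminus\{a\}}$. Put $x'=x_1'\times x_2=x_2\times x_1'$. Lemma~\ref{lem:f}, applied to both factorizations, gives
$$\supp f(x')\subset([\phi](U)\cup\wh V)\cap([\phi](V)\cup\wh U).$$
Hence $Z\cap\supp f(x')\subset[\phi](U)\cap[\phi](V)\subset F$.

Finally, $f(x)=d\times f(x')$ with $d\le\phi(c)$. The element $\phi(c)$ is a $\star$-product of generators in which each $s_l$, $l\notin F$, occurs at most once. Therefore so are $d$ and $z=p_Z(d)\star p_Z(f(x'))$. By Lemma~\ref{lem:split}, $z$ is split.
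\end{proof}

\begin{corollary}
Let $W$ be finite. If $w$ is $I$-multiparabolic, then so are $w\star w_J$ and $w_J\star w$ for all $J\subset I$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:C}, $p_J(w)=y\wo^J$ with $y$ split. So $w\star w_J=y\wo$ by Lemma~\ref{lem:basic}(c). For the other product take inverses.
\end{proof}

\begin{example}\label{ex:r}
In type $A_4$, let $w=\wo^{\{1,2\}}\wo^{\{3,4\}}\wo=s_3s_2s_4s_3$ and $J=[1,3]$. Then $p_J(w)=s_3s_2s_3=(s_1s_2s_3)\wo^J$. The element $s_1s_2s_3$ is not of the form $\wo^{J_1}\wo^{J_2}$ with $J_1\cap J_2=\emptyset$. So the number of factors can increase.
\end{example}

\section{Injective parabolic homomorphisms}\label{sec:inj}

\subsection{Domains of rank two}
For $M'=A_2$, injectivity gives $K_1,K_2\ne I$, so Theorem~\ref{thm:D} follows from Proposition~\ref{prop:two}. For $M'=B_2$ it follows from \eqref{eq:conn} and the next proposition, whose list consists of the homomorphisms from $B_2$ in Theorem~\ref{thm:D}.

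\begin{proposition}\label{prop:three}
Let $I=K_1\cup K_2$ be connected and of finite type. Suppose that $e_1\star e_2\star e_1=w_{L_1}$ and $e_2\star e_1\star e_2=w_{L_2}$ with $L_1,L_2\ne\emptyset$. Then, up to diagram automorphisms and exchanging $K_1$ with $K_2$, one of the following holds:
\begin{itemize}
\item[(a)] $M=A_n$, $n\ge3$, $\oK_1=\{1,n\}$, and $\oK_2$ consists of the one or two middle vertices;
\item[(b)] $M=B_n$, $n\ge2$, $\oK_1=\{1\}$ and $\oK_2=\{n\}$;
\item[(c)] $M=D_n$, $n\ge4$, $\oK_1=\{1\}$, and either $\oK_2=\{n-1,n\}$, or $\oK_2=\{n\}$ with $n$ even.
\end{itemize}
\end{proposition}
\begin{proof}
Comparing left descents gives $L_t\subset\oK_t$. Both products are involutions, so $L_t=L_t^*$. Since $w_{L_1}\in W_{K_1}e_2W_{K_1}$, we have
\begin{equation}\label{eq:coset}
w_{K_2}=x\,\wo^{L_1}\,y,\qquad x\in W_{K_1},\quad y\in W_{K_1^*}.
\end{equation}
This identity and all its consequences also hold with the indices $1$ and $2$ exchanged. As $\supp w_{K_2}=I$, it yields $L_1=\oK_1\cap\oK_1^*$. We also claim that
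\begin{equation}\label{eq:nbr}
\text{every $b\in L_1$ has a neighbour outside $L_1$.}
\end{equation}
Otherwise $y\alpha_b=\alpha_b$, and $w_{K_2}\alpha_b=-x\alpha_{b'}<0$ for some $b'\in L_1$. Then $b\in D_R(w_{K_2})=\oK_2^*$, which contradicts $b\in\oK_1^*$.

Assume first that $M$ is simply laced. By \eqref{eq:nbr} the components of $L_t$ are paths. Call their ends {\em terminal}; this includes isolated vertices.

Let $\kappa_a(w)$ be the least number of letters $s_a$ in a word for $w$. By the subword property it is monotone in the Bruhat order. Put $\kappa(a,c)=\kappa_a(w_{I\setminus\{c\}})$. If $a\in L_1$ is terminal, then $\kappa_a(\wo^{L_1})=1$. If $c\in\oK_2$, then $w_{I\setminus\{c\}}\le w_{K_2}$. So \eqref{eq:coset} gives
\begin{equation}\label{eq:kappa}
\kappa(a,c)\le1\qquad\text{for all terminal $a\in L_1$ and all $c\in\oK_2$.}
\end{equation}

{\em Type $A_n$.} Here $w_{I\setminus\{c\}}$ is the permutation $i\mapsto i+c$ modulo $n+1$. It moves $\min(a,c,n+1-a,n+1-c)$ elements of $[1,a]$ out of $[1,a]$. So $\kappa(a,c)\le1$ forces $a$ or $c$ to lie in $\{1,n\}$.

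The sets $L_1,L_2$ are disjoint and $*$-stable, so one of them, say $L_2$, avoids $\{1,n\}$. Then $\oK_1\subset\{1,n\}$, and equality holds because $L_1\subset\oK_1$. Thus $w_{K_1}=s_1\cdots s_n\cdots s_1$.

Let $a\in\oK_2$, and let $z=s_a\cdots s_{a^*}$ be the product along the path from $a$ to $a^*$. Then $z\le w_{K_1}$, $D_L(z)=\{a\}$ and $D_R(z)=\{a^*\}$. The lifting property and \eqref{eq:coset} give $z\le\wo^{L_2}$. So the path lies in $L_2$, and by \eqref{eq:nbr} it has at most two vertices. This is case (a).

{\em Type $D_n$.} Let $\omega_a$ be the fundamental weights. If $\kappa_a(w)\le1$, then $w$ lies in the $W_{I\setminus\{a\}}$-double coset of $1$ or of $s_a$. Hence
\begin{equation}\label{eq:omega}
(\omega_a,w\omega_a)\ge(\omega_a,\omega_a)-1.
\end{equation}
In the usual coordinates, $\omega_a=\epsilon_1+\dots+\epsilon_a$ for $a\le n-2$. Let $c\ne n-1$ and $w=w_{I\setminus\{c\}}$. For $i<n$, the element $w$ sends $\epsilon_i$ to $-\epsilon_{c+1-i}$ if $i\le c$, and fixes it otherwise. For $2\le a\le n-2$, the product $(\omega_a,w\omega_a)$ therefore equals $a-2c$ if $c\le a$, and is at most $0$ if $c>a$. Both violate \eqref{eq:omega}. The case $c=n-1$ is symmetric to $c=n$. Thus
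\begin{equation}\label{eq:leaf}
\kappa(a,c)\ge2\qquad\text{for all $c$, unless $a$ is a leaf.}
\end{equation}

So terminal vertices are leaves. By \eqref{eq:nbr}, a leaf in $L_t$ is isolated in $L_t$. Hence $L_t$ consists of leaves. So does $\oK_t$, since $L_t=\oK_t\cap\oK_t^*$ and $*$ fixes all other vertices.

If $n$ is odd, then $L_1$ and $L_2$ must be $\{1\}$ and $\{n-1,n\}$, which is case (c). If $n=4$, we get (c) after a diagram automorphism. If $n\ge6$ is even, then $w=w_{I\setminus\{n\}}$ sends every $\epsilon_i$ to $-\epsilon_{n+1-i}$, and
$$(\omega_{n-1},w\omega_{n-1})=1-\tfrac n4<\tfrac n4-1.$$
So $\kappa(n-1,n)\ge2$, and $n-1$ and $n$ cannot lie in different sets $L_t=\oK_t$. Again (c) holds.

{\em Type $E_n$.} Let $Y\subset I$ be connected, and let $c=c_0,\dots,c_r=c'$ be the shortest path from $c$ to $Y$. Put $u=s_{c_0}\cdots s_{c_{r-1}}\times w_{Y\setminus\{c'\};Y}$. By \eqref{eq:grow}, every root in $N(u)$ involves $\alpha_c$. So $N(u)\subset N(w_{I\setminus\{c\}})$, whence $u\le w_{I\setminus\{c\}}$ and
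\begin{equation}\label{eq:slide}
\kappa(a,c)\ge\kappa_a(w_{Y\setminus\{c'\};Y}).
\end{equation}
Every non-leaf of $E_n$ is a non-leaf of $[1,5]$ or of $[2,n]$, and both are of type $D$. By \eqref{eq:leaf}, \eqref{eq:slide} and \eqref{eq:nbr}, $L_1$ and $L_2$ consist of leaves. So, after exchanging indices if necessary, there are $a\in L_1\cap\{1,2\}$ and $c\in L_2\cap\{1,n\}$.

Take $Y=[1,6]$, so that $c'\in\{1,6\}$. In $E_6$, the element $w_{Y\setminus\{c'\};Y}$ sends one of the minuscule weights $\omega_1,\omega_6$ to the negative of the other. On the orbit of a minuscule weight, $s_b$ changes a weight by $0$ or $\pm\alpha_b$. Since
$$\omega_1+\omega_6=2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6,$$
we get $\kappa(a,c)\ge2$. This contradicts \eqref{eq:kappa}.

{\em Remaining types.} In rank two the hypothesis reads $s_1\star s_2\star s_1=s_2\wo$, so $M=B_2$. Otherwise apply the unfolding $\theta$ of the form $B_n\to A_{2n-1}$, $F_4\to E_6$, $H_3\to D_6$ or $H_4\to E_8$. The sets $[\theta](K_t)$ again satisfy the hypothesis, and their complements are $[\theta](\oK_t)$. This gives (b) for $B_n$ and excludes $F_4$ and $H_4$. It also excludes $H_3$, because both complements then have even size, unlike those in (c).
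\end{proof}

\subsection{Higher rank}
\begin{proof}[Proof of Theorem~\ref{thm:D} for $|I'|\ge3$]
By \eqref{eq:conn}, for adjacent $i,j\in I'$ we can write
$$\phi(w_{\{i\}})=w_{L_i},\qquad\phi(w_{\{i,j\}})=w_{L_{ij}},\qquad\phi(w_{\{i\};\{i,j\}})=w_{\Lambda_{ij};K_i\cup K_j}.$$
Injectivity gives $L_i\ne\emptyset$. By \eqref{eq:desc}, $\Lambda_{ij}\subset K_i\setminus K_j$ and
\begin{equation}\label{eq:private}
L_i\cap K_k=\emptyset\quad(k\ne i),\qquad L_{ij}\cap K_k=\emptyset\quad(k\ne i,j).
\end{equation}
In particular $L_i\subset K_i$ and $L_{ij}\subset K_i\cup K_j$.

Apply $\phi$ to $w_{\{i\}}=w_{\{i\};\{i,j\}}\times w_{\{i,j\}}$, and cancel $w_{K_i\cup K_j}$ on the right using Lemma~\ref{lem:basic}(a),(c). For each component $X$ of $K_i\cup K_j$ this yields
$$w_{L_i\cap X;X}=w_{\Lambda_{ij}\cap X;X}\star w_{L_{ij}\cap X;X}.$$
There are three consequences.
\begin{itemize}
\item[$1^\circ$.] $L_i\subset\Lambda_{ij}$.
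\item[$2^\circ$.] If $X\subset L_{ij}$, then $L_i\cap X=\Lambda_{ij}\cap X$.
\item[$3^\circ$.] If $X$ meets $L_i$ and $\Lambda_{ij}\cap X$ is self-orthogonal, then $X\subset L_{ij}$.
\end{itemize}
The first follows by comparing left descents, and the second is clear. If the third failed, the second factor would have support $X$, so its projection to $\Lambda_{ij}\cap X$ would be the longest element. By Corollary~\ref{cor:BKH}(a) and Lemma~\ref{lem:basic}(c) the product would be $\wo^X$, contrary to $L_i\cap X\ne\emptyset$.

Call a cell of $i$ {\em active} if it meets $L_i$. By \eqref{eq:private}, active cells are maximal.

{\em Step 1: edges with label $3$.} Let $m'_{ij}=3$, let $P$ be an active cell of $i$, and let $X$ be the component of $K_i\cup K_j$ containing it. By $1^\circ$, $p_X(e_j\star e_i)\neq\wo^X$, so $X$ lies in neither $K_i$ nor $K_j$. By Proposition~\ref{prop:two} it is a shift, with ends $\Lambda_{ij}\cap X$ and $\Lambda_{ji}\cap X$.

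By $3^\circ$, $X\subset L_{ij}$. By $2^\circ$, the cell $P'=X\cap K_j$ is active. We call it the {\em partner} of $P$ at $j$. We have
\begin{equation}\label{eq:partner}
|P'|=|P|,\qquad|P\cap P'|=|P|-1,\qquad(P\cup P')\cap K_k=\emptyset\quad(k\ne i,j).
\end{equation}

If $M'$ is simply laced, some $i$ has two neighbours. Comparing \eqref{eq:partner} for the two shows that the active cells of $i$ are singletons. Passing to partners, so are all active cells.

{\em Step 2: the edge with label $4$.} Let $M'$ be $B_n$ or $F_4$. Choose $o,p,q$ with $m'_{op}=3$ and $m'_{pq}=4$. Let $P$ and $Q$ be active cells of $p$ and $q$. Join them by a chain $P=P_0,\dots,P_s=Q$, where $P_t$ is a cell of $i_t$. By Corollary~\ref{cor:cells}(a), $i_0,\dots,i_s$ is a walk from $p$ to $q$ in the tree $\Gamma(M')$.

Suppose that this walk leaves $\{p,q\}$, and let $i_t$ be farthest from that edge. Then $i_{t-1}=i_{t+1}$, and the edge joining this vertex to $i_t$ has label $3$. So $P_t$ crosses two cells of $i_{t-1}$, contrary to Corollary~\ref{cor:cells}(b). Hence $P$ and $Q$ lie in the same component $X$ of $K_p\cup K_q$. As they were arbitrary, $L_p\cup L_q\subset X$.

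By $1^\circ$, Proposition~\ref{prop:three} applies to $X$. By \eqref{eq:partner}, $P\cap K_q=\emptyset$. In the list of that proposition, every cell of one index meets every cell of the other unless $X$ is of type $B_2$, $A_3$ or $A_4$. So $X$ has one of these three types.

If $|P|=2$, then $P$ is the middle pair of $A_4$. Its partner at $o$ contains a vertex of $P$ and avoids $K_q$, so it crosses a cell of $q$. This is impossible, since $m'_{oq}=2$. Hence $K_p\cap X$ is self-orthogonal. For $M'=F_4$ the same holds for $q$, so $X$ is then not of type $A_4$.

In all three types, $K_p\cap X$ and $K_q\cap X$ are single orbits of conjugation by $\wo^X$. Their nonempty subsets $\Lambda_{pq}\cap X$ and $\Lambda_{qp}\cap X$ are stable under this conjugation, as in the proof of Proposition~\ref{prop:three}, so they are the whole orbits. Now $3^\circ$ and $2^\circ$ give $L_p=K_p\cap X$ and $L_q=K_q\cap X$. Passing to partners, the active cells of all indices other than $q$ are singletons.

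{\em Step 3: conclusion.} In every case we have shown two things. Each active cell of $i$ lies in $L_i$. For adjacent $i,j$, each component of $K_i\cup K_j$ that meets $L_i$ lies in $L_i\cup L_j$.

Let $v\in L_i$, and let $u\in K_k$ be adjacent to $v$. If $k=i$, then $u\in L_i$. Otherwise the cell of $i$ containing $v$ and the cell of $k$ containing $u$ are disjoint by \eqref{eq:private}, so they cross. Then $i$ and $k$ are adjacent, and $u\in L_i\cup L_k$. Since $I$ is connected, $I=\bigcup_iL_i$. By \eqref{eq:private}, $K_i=L_i$ for all $i$.

Thus the $K_i$ partition $I$. The sets $K_i$ and $K_j$ are orthogonal if $m'_{ij}=2$, and are joined by a perfect matching with labels $3$ if $m'_{ij}=3$.

If $M'$ is simply laced, then $\Gamma(M)$ is a disjoint union of copies of $\Gamma(M')$. Being connected, it is a single copy, and $\phi$ is an isomorphism.

Otherwise $\Gamma(M)$ is obtained from $X$ by attaching to each vertex a copy of the corresponding branch of $\Gamma(M')$. If $X$ is of type $B_2$, then $\phi$ is an isomorphism. If $X$ is of type $A_3$, then $\phi$ is the unfolding $B_n\to A_{2n-1}$, $B_n\to D_{n+1}$ or $F_4\to E_6$. If $X$ is of type $A_4$, then $\phi$ is the unfolding $B_n\to A_{2n}$.
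\end{proof}

\begin{thebibliography}{BGL2}
\bibitem[BGL1]{BGL1} A.~Berenstein, J.~Greenstein and J.-R.~Li, {\em Hecke and Artin monoids and their homomorphisms}, arXiv:2405.18821.
\bibitem[BGL2]{BGL2} A.~Berenstein, J.~Greenstein and J.-R.~Li, {\em Hecke monoids, their homomorphisms and parabolicity}, arXiv:2605.09761.
\bibitem[BK]{BK} A.~Berenstein and D.~Kazhdan, {\em Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. {\bf433} (2007), 13--88.
\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, {\em Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem[Bou]{Bou} N.~Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.
\bibitem[BS]{BS} E.~Brieskorn and K.~Saito, {\em Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. {\bf17} (1972), 245--271.
\bibitem[BH]{BH} B.~Brink and R.~Howlett, {\em Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. {\bf136} (1999), 323--351.
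\bibitem[Deo]{Deo} V.~Deodhar, {\em On the root system of a Coxeter group}, Comm. Algebra {\bf10} (1982), 611--630.
\bibitem[He]{He} X.~He, {\em A subalgebra of $0$-Hecke algebra}, J. Algebra {\bf322} (2009), 4030--4039; arXiv:0904.1786.
\end{thebibliography}
\end{document}
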